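\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[Degrees and fractionality in the subtour polytope]{Degrees and fractionality in the subtour elimination polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The subtour elimination polytope is the feasible region of the Held--Karp relaxation of the traveling salesman problem. Pritchard (WAOA, 2010) constructed vertices of this polytope on $n$ nodes that have a node of degree $n/2$ in their support and a positive coordinate of order $1.272^{-n}$. He asked whether these values are extremal, and conjectured that the largest possible degree is exactly $\lceil n/2 \rceil$. We prove this conjecture. In contrast, we show that much smaller coordinates occur: there are vertices with a positive coordinate that is $O(n\,2^{-n/2})$. Up to a factor $O(n)$, this is best possible for vertices defined by a chain of tight cuts and a matching. We also determine the largest degree for the asymmetric relaxation.
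\end{abstract}

\maketitle

\section{Introduction}

Let $K_n$ be the complete graph on a set $V$ of $n \geqslant 3$ nodes. We reserve the word \emph{vertex} for extreme points of polytopes. Given disjoint sets $S,T \subseteq V$, we write $\delta(S:T)$ for the set of edges between them, and we put $\delta(S) := \delta(S : V \smallsetminus S)$ and $\delta(v) := \delta(\{v\})$.

For a vector $x$ indexed by the edges and an edge set $F$, let $x(F) := \sum_{e \in F} x(e)$. The \emph{support graph} of $x$ has node set $V$ and contains the edges $e$ with $x(e) \neq 0$. An edge with $x(e) = 1$ is a \emph{$1$-edge}.

\subsection{Degrees}

The \emph{subtour elimination polytope} is
$$
P_n := \{x \in \R^{E(K_n)}_+ \mid x(\delta(v)) = 2 \text{ for } v \in V,\;\; x(\delta(S)) \geqslant 2 \text{ for } \varnothing \neq S \subsetneq V\}\,.
$$
A set $S$ is \emph{tight} for $x \in P_n$ if $x(\delta(S)) = 2$. Every $x \in P_n$ satisfies $x(uv) \leqslant 1$, with equality exactly when $\{u,v\}$ is tight.

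Optimizing over $P_n$ gives the Held--Karp bound~\cite{HK70} for the traveling salesman problem. For metric costs and after scaling, it also gives the value of the cut relaxation of the $k$-edge-connected spanning multi-subgraph problem~\cite{GB93}. Rounding algorithms for relaxations of this type often depend on the sparsity of vertices or on the size of their coordinates. It is therefore natural to ask how complicated a vertex of $P_n$ can be.

Let $\Delta(x)$ be the maximum degree of the support graph of $x$, and let $\Delta^*(n)$ be the maximum of $\Delta(x)$ over the vertices $x$ of $P_n$. The support graph of a vertex has at most $2n-3$ edges~\cite{BP91}, so its average degree is below $4$. Nevertheless, Cheung~\cite{Cheung03} found vertices with $\Delta(x) = \Theta(\sqrt{n})$, and Pritchard~\cite{Pritchard10} reached linear degree. Below, $F_i$ is the $i$th Fibonacci number, with $F_0 = 0$ and $F_1 = 1$.

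\begin{thm}[\cite{Pritchard10}] \label{thm:Pritchard}
For every even $n \geqslant 6$, the polytope $P_n$ has a vertex $x$ with $\Delta(x) = n/2$ whose smallest positive coordinate is $1/F_{n/2}$.
\end{thm}

Pritchard asked whether the two values in Theorem~\ref{thm:Pritchard} are extremal. On the basis of complete lists of vertices for small $n$, he conjectured that $\Delta^*(n) = \lceil n/2 \rceil$. The upper bound available from counting edges is only $n - O(1)$. We prove the conjecture.

\begin{thm}[Main Theorem] \label{thm:main}
For every $n \geqslant 6$, we have $\Delta^*(n) = \lceil n/2 \rceil$.
\end{thm}

The assumption on $n$ only excludes the range in which all vertices are Hamiltonian cycles. The proof explains the bound: a node of degree $d$ forces at least $d-1$ edges of value $1$ elsewhere in the graph, and there must be room for them (Proposition~\ref{prop:upper}).

\subsection{Fractionality}

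The \emph{fractionality} of $x$ is its smallest positive coordinate. The \emph{denominator} of a vertex $x$ is the least positive integer $D$ such that $Dx$ is integral. Thus the fractionality is at least $1/D$.

Boyd and Pulleyblank~\cite{BP91} gave vertices of fractionality $\Theta(1/n)$. The vertices of Theorem~\ref{thm:Pritchard} have fractionality $\Theta(\varphi^{-n/2})$, where $\varphi$ is the golden ratio, and to our knowledge this is the fastest decay known. Our second result shows that this part of Theorem~\ref{thm:Pritchard} misses the extremal value by an exponential factor.

\begin{thm} \label{thm:frac}
For every $n \geqslant 8$, the polytope $P_n$ has a vertex of fractionality at most $31\,n\,2^{-n/2}$.
\end{thm}

For even $n$, the vertices of Theorem~\ref{thm:frac} are \emph{layered}, which means that they are determined by the degree equations, a matching of $1$-edges and a chain of tight sets as described in Section~\ref{sec:layered}. We prove that layered vertices have denominator at most $2^{n/2-1}$. So the rate in Theorem~\ref{thm:frac} is optimal for this class. We do not know whether it is optimal among all vertices.

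\subsection{Other related work}

The use of laminar families of tight sets goes back at least to Cornu\'ejols, Fonlupt and Naddef~\cite{CFN85}. Boyd and Pulleyblank~\cite{BP91} proved that every vertex of $P_n$ has at least three $1$-edges. The vertices for small $n$ were enumerated by Benoit and Boyd~\cite{BB08} and by Boyd and Elliott-Magwood~\cite{BE10}.

Like Held and Karp~\cite{HK70}, we delete one node and regard what remains as a fractional spanning tree with degree constraints. Comparing the number of degree constraints with the dimension of a face of the spanning tree polytope is the method of Goemans~\cite{Goemans06} and of Singh and Lau~\cite{SL15} for bounded-degree trees. What we add is that the constraints at the neighbors of the deleted node need not be counted.

\subsection{Outline}

Section~\ref{sec:general} collects properties of tight sets and of layered points. In Section~\ref{sec:degrees} we prove the upper bound of Theorem~\ref{thm:main}, and then construct the vertices that attain it for odd $n$.

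Theorem~\ref{thm:frac} is proved in Section~\ref{sec:frac}. There we do not exhibit a vertex. We find a face on which each coordinate in a long sequence equals the sum of the next $\ell$ ones, where $\ell$ is about $\log_2 n$. The same section contains the bound for layered vertices.

Section~\ref{sec:atsp} treats the asymmetric relaxation, and Section~\ref{sec:conclusion} states what remains open.

\section{General properties} \label{sec:general}

\subsection{Properties of tight sets} \label{sec:tight}

In this subsection, $x$ is a vertex of $P_n$ with support graph $G = (V,E)$, and $r$ is a node. Let $\mathcal{L}$ be an inclusionwise maximal laminar\footnote{Two sets \emph{overlap} if they intersect and neither contains the other. A family is \emph{laminar} if no two of its members overlap.} family of tight subsets of $V \smallsetminus \{r\}$. It contains $V \smallsetminus \{r\}$ and all singletons other than $\{r\}$. The first lemma is the usual uncrossing argument~\cite{CFN85}, whose proof we recall.

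\begin{lem} \label{lem:uncross}
If $y \in \R^E$ satisfies $y(\delta(S)) = 0$ for all $S \in \mathcal{L}$, then $y = 0$.
\end{lem}
\begin{proof}
Suppose that $y \neq 0$. Since $x$ is a vertex, some tight set $S$ has $y(\delta(S)) \neq 0$. After complementing, $r \notin S$. Choose such a set $S$ that overlaps as few members of $\mathcal{L}$ as possible. By maximality of $\mathcal{L}$, it overlaps some $T \in \mathcal{L}$. Every vector $w$ satisfies
\begin{equation} \label{eq:submod}
w(\delta(S)) + w(\delta(T)) = w(\delta(S \cap T)) + w(\delta(S \cup T)) + 2w(\delta(S \smallsetminus T : T \smallsetminus S))\,.
\end{equation}
Taking $w = x$ shows that $S \cap T$ and $S \cup T$ are tight, and that no edge of $G$ joins $S \smallsetminus T$ to $T \smallsetminus S$. Taking $w = y$ then shows that $y(\delta(S \cap T)) \neq 0$ or $y(\delta(S \cup T)) \neq 0$. By laminarity, a member of $\mathcal{L}$ that overlaps $S \cap T$ or $S \cup T$ also overlaps $S$. As $T$ overlaps neither of these two sets, this contradicts the choice of $S$.
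\end{proof}

Let $\mathcal{L}^*$ consist of the members of $\mathcal{L}$ with at least two nodes. The \emph{children} of $S \in \mathcal{L}^*$ are the maximal members of $\mathcal{L}$ properly contained in $S$. They partition $S$. We let $c_S$ be their number, and $E_S$ be the set of edges of $G$ that join two different children. The sets $E_S$, $S \in \mathcal{L}^*$, partition the edges of $G - r$. Since $\mathcal{L}$ forms a rooted tree with $n-1$ leaves,
\begin{equation} \label{eq:leaves}
\sum_{S \in \mathcal{L}^*} (c_S - 1) = n-2\,.
\end{equation}

\begin{lem} \label{lem:children}
For every $S \in \mathcal{L}^*$, one of the following holds:
\begin{enumerate}[(i)]
\item $c_S = 2$ and $E_S$ consists of a single $1$-edge;
\item $|E_S| \geqslant c_S$ and $E_S$ contains no $1$-edge.
\end{enumerate}
\end{lem}
\begin{proof}
Because $S$ and its children are tight, $2c_S = 2 + 2x(E_S)$. That is, $x(E_S) = c_S - 1$. If $E_S$ contains no $1$-edge, then $|E_S| > c_S - 1$, which gives (ii).

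Suppose that a $1$-edge joins the children $C$ and $C'$. Then $x(\delta(C \cup C')) = 4 - 2x(\delta(C:C')) \leqslant 2$, so $C \cup C'$ is tight. This set overlaps no member of $\mathcal{L}$, and hence belongs to $\mathcal{L}$. It follows that $S = C \cup C'$ and $x(E_S) = 1$, which gives (i).
\end{proof}

\subsection{Properties of $1$-edges}

We need two well-known facts about shrinking and subdividing $1$-edges.

\begin{rem} \label{rem:shrink}
Let $x \geqslant 0$ satisfy $x(\delta(v)) = 2$ for all $v \in V$, and let $M$ be a matching of $1$-edges. If $x(\delta(S)) \geqslant 2$ whenever $\varnothing \neq S \subsetneq V$ and $\delta(S) \cap M = \varnothing$, then $x \in P_n$.
\end{rem}
\begin{proof}
Otherwise take a violated cut with as few edges of $M$ as possible, and let $uv \in M$ be in this cut. The node $u$ is not alone on its side, since $x(\delta(u)) = 2$. Moving $u$ to the other side removes weight at least $1$ from the cut and adds weight at most $1$. The result is a violated cut with fewer edges of $M$.
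\end{proof}

\begin{rem} \label{rem:subdivide}
Let $x$ be a vertex of $P_n$. Replacing a $1$-edge $uv$ by two $1$-edges $uw$ and $wv$, where $w$ is a new node, gives a vertex $x'$ of $P_{n+1}$.
\end{rem}
\begin{proof}
Remark~\ref{rem:shrink} with $M = \{uw\}$ shows that $x' \in P_{n+1}$. If $x'$ is the midpoint of two points of $P_{n+1}$, then both take the value $1$ on $uw$ and $wv$ and the value $0$ on $uv$. Contracting $uw$ gives two points of $P_n$ with midpoint $x$. These coincide, and therefore so do the original two.
\end{proof}

\subsection{Properties of layered points} \label{sec:layered}

Consider an ordered partition of $V$ into \emph{layers} $L_0, \ldots, L_{q+1}$, where $L_0 = \{s\}$ and $L_{q+1} = \{t\}$. If $U$ is a node or a layer, then $\delta^-(U)$ denotes the set of edges joining $U$ to earlier layers, and $\delta^+(U)$ the set of edges joining $U$ to later layers. The partition is a \emph{layering} of a vector $x \geqslant 0$ if:
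\begin{enumerate}[(L1)]
\item each layer is a single node or consists of the two ends of a $1$-edge;
\item $x(\delta(v)) = 2$ for all $v \neq t$;
\item $x(\delta^-(L_i)) = 1$ for $1 \leqslant i \leqslant q$.
\end{enumerate}
A vector with a layering is \emph{layered}. For a layer $\{u,v\}$, these conditions give
\begin{equation} \label{eq:pair}
x(\delta^-(v)) = x(\delta^+(u)) = 1 - x(\delta^-(u)) = 1 - x(\delta^+(v))\,.
\end{equation}
Conversely, \eqref{eq:pair} and $x(uv) = 1$ imply (L2) and (L3) for this layer.

\begin{lem} \label{lem:layered}
Let $x$ have a layering $L_0, \ldots, L_{q+1}$, and put $S_i := L_0 \cup \cdots \cup L_i$.
\begin{enumerate}[(i)]
\item We have $x \in P_n$, and the sets $L_i$ and $S_i$ are tight for $0 \leqslant i \leqslant q$.
\item The same partition is a layering of every point in the smallest face of $P_n$ containing $x$.
\end{enumerate}
\end{lem}
\begin{proof}
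By (L1) and (L2), $x(\delta(L_i)) = 2$ for $i \leqslant q$. By (L3), $x(\delta^+(L_i)) = 1$ for $1 \leqslant i \leqslant q$. Contract each layer and direct every edge towards its later end. Then $x$ becomes an $s$--$t$ flow of value $2$. In particular, $x(\delta(S_i)) = 2$ for $i \leqslant q$, and so $x(\delta(t)) = 2$.

By Remark~\ref{rem:shrink}, it remains to check $x(\delta(S)) \geqslant 2$ when $S$ is a nonempty union of layers with $s \notin S$. If $t \in S$, at least two units of flow enter $S$. If $t \notin S$, the flow entering $S$ equals the flow leaving it. This amount is at least $1$, because the first layer in $S$ receives all its flow from outside $S$. This proves (i).

Let $y$ be in the smallest face containing $x$. Every set tight for $x$ is tight for $y$. Hence $y$ satisfies (L1) and (L2). It satisfies (L3) because $2y(\delta^-(L_i)) = y(\delta(S_{i-1})) + y(\delta(L_i)) - y(\delta(S_i)) = 2$.
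\end{proof}

\section{Degrees of vertices} \label{sec:degrees}

\subsection{The upper bound}

\begin{prop} \label{prop:upper}
Let $x$ be a vertex of $P_n$ with support graph $G$, and let $r$ be a node of degree $d$ in $G$. Let $z$ be the number of nodes of degree $2$ in $G$ that are neither equal nor adjacent to $r$. Then:
\begin{enumerate}[(i)]
\item the number of $1$-edges in $G - r$ is at least $d + z - 1$;
\item $n \geqslant 2d + z - 1$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the notation of Section~\ref{sec:tight} for this node $r$. Partition $V \smallsetminus \{r\}$ into the set $N$ of neighbors of $r$, the set $Z$ of non-neighbors of degree $2$, and the set $B$ of non-neighbors of degree at least $3$. Thus
\begin{equation} \label{eq:nodes}
n - 1 = d + z + |B|\,.
\end{equation}
Let $a$ be the number of $1$-edges in $G - r$, and consider the vector space
$$
W := \{y \in \R^{E(G-r)} \mid y(E_S) = 0 \text{ for all } S \in \mathcal{L}^*\}\,.
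$$
The sets $E_S$ are nonempty and partition $E(G-r)$. Exactly $a$ of them fall under Lemma~\ref{lem:children}.(i). By that lemma and \eqref{eq:leaves},
\begin{equation} \label{eq:dimW}
\dim W = \sum_{S \in \mathcal{L}^*} (|E_S| - 1) \geqslant \sum_{S \in \mathcal{L}^*} (c_S - 1) - a = n - 2 - a\,.
\end{equation}

We claim that $\dim W \leqslant |B|$. If not, there is a nonzero $y \in W$ with $y(\delta(v)) = 0$ for all $v \in B$. By Lemma~\ref{lem:children}, $y$ vanishes on every $1$-edge. Both edges at a node of $Z$ are $1$-edges, so $y(\delta(v)) = 0$ holds for $v \in Z$ too. Extend $y$ to $E(G)$ by choosing, for each $v \in N$, the value $y(rv)$ that makes $y(\delta(v)) = 0$.

Now let $S \in \mathcal{L}$. The edge set of $G[S]$ is the disjoint union of the sets $E_T$ with $T \in \mathcal{L}^*$ and $T \subseteq S$. Since $r \notin S$, we obtain
$$
y(\delta(S)) = \sum_{v \in S} y(\delta(v)) - 2y(E(G[S])) = 0\,.
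$$
This contradicts Lemma~\ref{lem:uncross} and proves the claim.

The claim, \eqref{eq:dimW} and \eqref{eq:nodes} yield $a \geqslant n - 2 - |B| = d + z - 1$, which is (i).

A node incident to two $1$-edges has no other edge in $G$. Therefore each node of $N \cup B$ is incident to at most one $1$-edge of $G - r$. Counting the ends of these edges gives
$$
2(d + z - 1) \leqslant 2a \leqslant d + |B| + 2z = n - 1 + z\,,
$$
which is (ii).
\end{proof}

\subsection{A construction for odd $n$}

The following is a variant of the Fibonacci construction in~\cite{Pritchard10}. It attains the same degree with one node fewer.

\begin{lem} \label{lem:odd}
For every $m \geqslant 3$, the polytope $P_{2m+1}$ has a vertex whose support graph $G$ has a node $s$ of degree $m+1$. Moreover, $G - s$ is bipartite and has a perfect matching of $1$-edges.
\end{lem}
\begin{proof}
Take nodes $s$, $u_1, \ldots, u_{m+1}$ and $v_1, \ldots, v_{m-1}$, and put $t := u_{m+1}$. Let $a_i := F_{m-i}/F_m$ for $0 \leqslant i \leqslant m$. This is the unique sequence with
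\begin{equation} \label{eq:fib}
a_0 = 1, \qquad a_m = 0, \qquad a_{i-2} = a_{i-1} + a_i \quad \text{for } 2 \leqslant i \leqslant m\,.
\end{equation}
As $m \geqslant 3$, we have $0 < a_i < 1$ for $1 \leqslant i \leqslant m-1$. For these $i$, set
$$
x(u_iv_i) := 1, \qquad x(sv_i) := x(u_iu_{i+1}) := a_i, \qquad x(v_iu_{i+2}) := 1 - a_i\,.
$$
Further, set $x(su_1) := 1 - a_1$, $x(st) := a_{m-1}$ and $x(u_mt) := 1$. All other coordinates are zero.

The node $s$ has degree $m+1$, and the $1$-edges form a perfect matching of $G - s$. Coloring $u_i$ by the parity of $i$, and $v_i$ by the parity of $i+1$, shows that $G - s$ is bipartite.

We check that $\{s\}, \{u_1,v_1\}, \ldots, \{u_{m-1},v_{m-1}\}, \{u_m\}, \{t\}$ is a layering of $x$. We have $x(\delta^-(u_1)) = 1 - a_1$. For $2 \leqslant i \leqslant m$, \eqref{eq:fib} gives
\begin{equation} \label{eq:into_u}
x(\delta^-(u_i)) = a_{i-1} + (1 - a_{i-2}) = 1 - a_i\,.
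\end{equation}
Hence \eqref{eq:pair} holds for each layer $\{u_i,v_i\}$, with common value $a_i$. Conditions (L2) and (L3) also hold for $\{u_m\}$. Finally, $F_1 + \cdots + F_{m-1} = F_{m+1} - 1$ implies
$$
F_m \, x(\delta(s)) = (F_m - F_{m-1}) + (F_{m+1} - 1) + 1 = 2F_m\,.
$$
By Lemma~\ref{lem:layered}, $x \in P_{2m+1}$.

Let $y$ be a point in the smallest face containing $x$. It vanishes outside $G$, equals $1$ on the $1$-edges of $x$, and has the same layering. Put $b_i := y(sv_i)$ for $1 \leqslant i \leqslant m-1$, and put $b_0 := 1$ and $b_m := 0$. By \eqref{eq:pair},
$$
y(u_iu_{i+1}) = b_i \quad \text{and} \quad y(v_iu_{i+2}) = y(\delta^-(u_i)) = 1 - b_i \qquad \text{for } 1 \leqslant i \leqslant m-1\,.
$$
Also, $y(\delta^-(u_m)) = 1 = 1 - b_m$. Evaluating $y(\delta^-(u_i))$ edge by edge as in \eqref{eq:into_u}, we see that $(b_i)$ satisfies \eqref{eq:fib}. So $b_i = a_i$ for all $i$. This determines every coordinate of $y$ except $y(st)$, which is given by the degree equation at $s$. Thus $y = x$, and $x$ is a vertex.
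\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper}.(ii) gives $\Delta^*(n) \leqslant \lfloor (n+1)/2 \rfloor = \lceil n/2 \rceil$. Equality holds by Theorem~\ref{thm:Pritchard} for even $n \geqslant 6$, and by Lemma~\ref{lem:odd} for odd $n \geqslant 7$.
\end{proof}

\section{Fractionality of vertices} \label{sec:frac}

\subsection{A face with a long recurrence}

Fix integers $\ell \geqslant 2$ and $m \geqslant \ell + 1$. Let $\lambda \in (0,1)$ be the solution of
\begin{equation} \label{eq:lambda}
\lambda + \lambda^2 + \cdots + \lambda^\ell = 1\,.
\end{equation}
Put $\alpha_i := (1 - \lambda^i)/\ell$ for $i \geqslant 0$, and $\tau_i := \alpha_i - \alpha_{i-1} = (1-\lambda)\lambda^{i-1}/\ell$ for $i \geqslant 1$. Then $\alpha_0 = 0$ and $\tau_i > 0$. By \eqref{eq:lambda},
\begin{equation} \label{eq:window}
\alpha_{i+\ell} - \alpha_i = \tau_{i+1} + \cdots + \tau_{i+\ell} = \tau_i\,.
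\end{equation}

We define a point $x$ on the $2m+2$ nodes $s, u_1, v_1, \ldots, u_m, v_m, t$. By convention, $v_0 := s$, and $v_j := t$ for $j > m$. For $1 \leqslant i \leqslant m$, set $x(u_iv_i) := 1$ and put the following values on the triangle $v_{i-1}, u_i, v_{i+\ell}$:
$$
x(v_{i-1}u_i) := 1 - \alpha_i, \qquad x(u_iv_{i+\ell}) := \alpha_i, \qquad x(v_{i-1}v_{i+\ell}) := \tau_i\,.
$$
At the two ends, set
$$
x(sv_j) := \alpha_j \;\text{ for } 1 \leqslant j \leqslant \ell, \qquad x(v_mt) := 1 - \alpha_m, \qquad x(st) := 1 - \sum_{j=1}^{\ell} \alpha_j\,.
$$
The edges listed are distinct because $m \geqslant \ell + 1$. Their values are positive because $0 < \alpha_j < 1/\ell$ for $j \geqslant 1$. All other coordinates are zero.

\begin{lem} \label{lem:feasible}
The partition $\{s\}, \{u_1,v_1\}, \ldots, \{u_m,v_m\}, \{t\}$ is a layering of $x$.
\end{lem}
\begin{proof}
Let $1 \leqslant j \leqslant m$. By construction, $x(\delta^-(u_j)) = 1 - \alpha_j$ and $x(\delta^+(u_j)) = \alpha_j$.

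Next, $x(\delta^-(v_j)) = \alpha_j$. For $j \leqslant \ell$ this is the definition. For $j > \ell$ the left-hand side is $\alpha_{j-\ell} + \tau_{j-\ell}$, and \eqref{eq:window} applies.

Similarly, $x(\delta^+(v_j)) = 1 - \alpha_j$. For $j = m$ this is the definition, and for $j < m$ the left-hand side is $1 - \alpha_{j+1} + \tau_{j+1}$. So \eqref{eq:pair} holds for each layer $\{u_j,v_j\}$.

Finally, $\tau_1 = \alpha_1$ gives $x(\delta(s)) = (1 - \alpha_1) + \tau_1 + \sum_{j=1}^{\ell} \alpha_j + x(st) = 2$.
\end{proof}

By Lemma~\ref{lem:layered}, $x \in P_{2m+2}$. Let $\Phi$ be the smallest face of $P_{2m+2}$ containing $x$.

\begin{lem} \label{lem:small}
Every $y \in \Phi$ satisfies $y(v_{m-1}t) \leqslant 2\lambda^{m-\ell-1}$.
\end{lem}
\begin{proof}
The point $y$ vanishes outside the support of $x$, and it has the same layering by Lemma~\ref{lem:layered}.(ii). For $1 \leqslant i \leqslant m$, put $\beta_i := y(u_iv_{i+\ell})$ and $\sigma_i := y(v_{i-1}v_{i+\ell})$. We have to bound $\sigma_m$. By \eqref{eq:pair},
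$$
y(v_{i-1}u_i) = 1 - \beta_i, \qquad y(\delta^-(v_i)) = \beta_i, \qquad y(\delta^+(v_i)) = 1 - \beta_i\,.
$$
For $2 \leqslant i \leqslant m$, summing $y$ over $\delta^+(v_{i-1})$ gives $1 - \beta_{i-1} = 1 - \beta_i + \sigma_i$. That is, $\sigma_i = \beta_i - \beta_{i-1}$. For $1 \leqslant i \leqslant m - \ell$, summing $y$ over $\delta^-(v_{i+\ell})$ gives $\beta_{i+\ell} = \beta_i + \sigma_i$. Together, these equations imply
\begin{equation} \label{eq:rec}
\sigma_i = \sigma_{i+1} + \cdots + \sigma_{i+\ell} \qquad \text{for } 1 \leqslant i \leqslant m - \ell\,.
\end{equation}

Let $w_j := \lambda + \cdots + \lambda^{\ell+1-j}$ for $1 \leqslant j \leqslant \ell$, and let $w_{\ell+1} := 0$. Then $w_1 = 1$, $w_\ell = \lambda$ and $w_j = \lambda(1 + w_{j+1})$. Define
$$
J_i := \sum_{j=1}^{\ell} w_j \, \sigma_{i+j-1} \qquad \text{for } 1 \leqslant i \leqslant m - \ell + 1\,.
$$
For $i \leqslant m - \ell$, replacing the first term $\sigma_i$ by the right-hand side of \eqref{eq:rec} yields
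$$
\lambda J_i = \sum_{j=1}^{\ell} \lambda (1 + w_{j+1}) \, \sigma_{i+j} = J_{i+1}\,.
$$
All $\sigma_i$ lie in $[0,1]$, so \eqref{eq:rec} also gives $J_1 \leqslant \sigma_1 + (\sigma_2 + \cdots + \sigma_\ell) \leqslant 2\sigma_1 \leqslant 2$. We conclude that
$$
\lambda \sigma_m \leqslant J_{m-\ell+1} = \lambda^{m-\ell} J_1 \leqslant 2\lambda^{m-\ell}\,,
$$
as required.
\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $m := \lfloor (n-2)/2 \rfloor \geqslant 3$ and $\ell := \lceil \log_2 m \rceil$. Then $2 \leqslant \ell \leqslant m-1$ and $m \leqslant 2^\ell \leqslant 2m$.

The point $x$ constructed above is a convex combination of vertices of $\Phi$, and $x(v_{m-1}t) = \tau_m > 0$. Hence some vertex $y$ of $\Phi$ has $y(v_{m-1}t) > 0$. It is a layered vertex of $P_{2m+2}$.

To estimate $\lambda$, let $\mu := (1 + 2^{-\ell})/2$. By Bernoulli's inequality and $\ell \geqslant 2$,
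$$
\sum_{j=1}^{\ell} \mu^j \geqslant \sum_{j=1}^{\ell} 2^{-j} + 2^{-\ell} \sum_{j=1}^{\ell} j\,2^{-j} \geqslant (1 - 2^{-\ell}) + 2^{-\ell} = 1\,.
$$
Thus $\lambda \leqslant \mu$. Since $(1 + 2^{-\ell})^m \leqslant \mathrm{e}$, Lemma~\ref{lem:small} gives
$$
0 < y(v_{m-1}t) \leqslant 2\,\mathrm{e}\,2^{-(m-\ell-1)} \leqslant 8\,\mathrm{e}\,m\,2^{-m} \leqslant 31\,n\,2^{-n/2}\,.
$$
The last step uses $(n-3)/2 \leqslant m \leqslant n/2$ and $8\sqrt{2}\,\mathrm{e} < 31$.

If $n$ is even, then $n = 2m+2$ and $y$ is the desired vertex. If $n$ is odd, we subdivide the $1$-edge $u_1v_1$ and apply Remark~\ref{rem:subdivide}.
\end{proof}

\subsection{Optimality for layered vertices}

We use a theorem of Edmonds, see~\cite[Theorem 41.11]{Schrijver03}: if the rows of a matrix are characteristic vectors of sets taken from the union of two laminar families, then the matrix is totally unimodular.

\begin{prop} \label{prop:denominator}
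Let $x$ be a vertex of $P_n$ that has a layering with $p$ layers of size two. Then the denominator of $x$ is at most $2^p \leqslant 2^{n/2-1}$.
\end{prop}
\begin{proof}
Let $E^*$ be the set of edges in the support of $x$ that join different layers. Let $U$ contain one node from each layer of size two. The restriction of $x$ to $E^*$ solves the following system in $y \in \R^{E^*}$:
\begin{align}
\label{eq:sys1} y(\delta^+(L_0)) = 2, \qquad y(\delta^-(L_i)) = y(\delta^+(L_i)) &= 1 \quad \text{for } 1 \leqslant i \leqslant q,\\
\label{eq:sys2} y(\delta^-(u)) + y(\delta^+(u)) &= 1 \quad \text{for } u \in U\,.
\end{align}

We first show that this solution is unique. Let $\mathcal{L}$ consist of the singletons other than $\{t\}$ and of the sets $L_i$ and $S_i$ with $i \leqslant q$. These sets are tight by Lemma~\ref{lem:layered}. They form a maximal laminar family on $V \smallsetminus \{t\}$, because every non-singleton member has exactly two children. Any solution $y$ of the system, extended by $1$ on the edges inside layers, satisfies $y(\delta(S)) = 2$ for all $S \in \mathcal{L}$. Lemma~\ref{lem:uncross} with $r = t$, applied to $y - x$, shows that $y = x$.

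Consequently, the system has a square subsystem with a nonsingular matrix $A$. By Cramer's rule, the denominator of $x$ is at most $|\det A|$. Write each row of $A$ that comes from \eqref{eq:sys2} as the sum of the characteristic vectors of $\delta^-(u)$ and $\delta^+(u)$. By multilinearity, $\det A$ is a sum of at most $2^p$ determinants.

The rows in these determinants are characteristic vectors of sets $\delta^-(L_i)$, $\delta^-(u)$, $\delta^+(L_i)$ and $\delta^+(u)$, restricted to $E^*$. Every edge of $E^*$ has exactly one later end, so the sets of the first two kinds form a laminar family. Likewise, so do the sets of the last two kinds. By total unimodularity, each determinant is $0$ or $\pm 1$. Hence $|\det A| \leqslant 2^p$. Finally, $2p \leqslant n-2$ because $\{s\}$ and $\{t\}$ are layers.
\end{proof}

\section{The asymmetric relaxation} \label{sec:atsp}

Let $Q_n$ be the set of nonnegative vectors $y$, indexed by the arcs of the complete digraph on $n$ nodes, with the following two properties. The total weight entering each node and the total weight leaving it both equal $1$. The total weight leaving each nonempty proper node set is at least $1$. The usual node-splitting transformation from the asymmetric to the symmetric problem carries Theorem~\ref{thm:main} over to $Q_n$.

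\begin{prop}
Let $n \geqslant 4$. In the support of a vertex of $Q_n$, the indegree and the outdegree of a node add up to at most $n$. This bound is attained for every such $n$.
\end{prop}
\begin{proof}
Fix a node $r$. Replace every node $v \neq r$ by two nodes $v^-$ and $v^+$, and put $r^- := r^+ := r$. Given a nonnegative vector $y$ on the arcs, define $x(u^+v^-) := y(u,v)$ for each arc $(u,v)$, and $x(v^-v^+) := 1$ for $v \neq r$. Let $x$ be zero on the remaining edges of $K_{2n-1}$.

The degree equations for $x$ at the nodes other than $r$ are exactly those for $y$ at the nodes other than $r$. When they hold, the weights entering and leaving $r$ are equal, so the conditions at $r$ agree as well. Suppose that all degree equations hold. A cut that contains none of the edges $v^-v^+$ corresponds to a node set of the digraph, and its value is twice the weight leaving that set. By Remark~\ref{rem:shrink}, $x \in P_{2n-1}$ if and only if $y \in Q_n$.

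Thus $y \mapsto x$ is an affine bijection from $Q_n$ onto a face of $P_{2n-1}$, obtained by fixing some coordinates at $0$ and others at $1$. The arcs at $r$ correspond to distinct edges at $r$. Theorem~\ref{thm:main} bounds their number by $\lceil (2n-1)/2 \rceil = n$.

For equality, take the vertex of Lemma~\ref{lem:odd} with $m = n-1$, and let $r := s$. Label the ends of each matching edge by $v^-$ and $v^+$ according to the bipartition of $G - s$. The vertex then lies in the above face, and $r$ has degree $n$.
\end{proof}

\section{Concluding Remarks} \label{sec:conclusion}

Proposition~\ref{prop:upper}.(i) shows that the number of $1$-edges of a vertex $x$ is at least $\Delta(x) - 1$. For $\Delta(x) \geqslant 5$, this improves the bound of three in~\cite{BP91}. It is sharp for every value of $\Delta(x)$ from $4$ on, since the vertex of Lemma~\ref{lem:odd} has maximum degree $m+1$ and exactly $m$ edges of value $1$.

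For fractionality, our answer is exact only for layered vertices and only up to a linear factor. When $n$ is even, their largest denominator lies between $2^{n/2}/(31n)$ and $2^{n/2-1}$. The proof of Proposition~\ref{prop:denominator} relies on the linear order of the layers and does not apply to laminar families that branch more. We leave open whether every vertex of $P_n$ has denominator at most $2^{n/2 + o(n)}$.

\end{document}
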